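\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A metric characterization of weak Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{(Primary) 46B85, 46B07; (Secondary) 46B06, 46B09}
\keywords{Weak Hilbert, weak type, weak cotype, Ribe program, distortion}

\begin{document}

\begin{abstract}
We characterize weak type 2, weak cotype 2 and weak Hilbert spaces by the distortion of grids and Hamming cubes.
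\end{abstract}

\maketitle

\section{Introduction}
Our aim is to recognize a weak Hilbert space from its distances alone, that is, to find the metric characterization that the Ribe program asks for in this case. Consider the Hamming cube $\{-1,1\}^n$ and the grid $\{0,1,\dots,n^2\}^n$, the latter with the metric of $\ell_1^n$ or of $\ell_\infty^n$. By way of a Euclidean subspace, each of them embeds into every infinite dimensional Banach space $X$ with distortion of order $\sqrt n$. We prove that this order cannot be improved for the $\ell_1$-grids exactly when $X$ has weak type 2, and for the $\ell_\infty$-grids exactly when $X$ has weak cotype 2. In the resulting description of weak Hilbert spaces the $\ell_1$-grids may be replaced by the cubes. In short, the weak Hilbert spaces are those in which cubes and grids fit no better than in $\ell_2$.

We begin with the notation and the linear facts that will be needed. Banach spaces are real and, unless they are called finite dimensional, infinite dimensional. For a metric space $(M,d)$, the number $c_X(M)$ is the infimum of those $D$ for which some $f:M\to X$ satisfies
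\begin{equation}\label{distortion}
D^{-1}d(a,b)\leq \|f(a)-f(b)\|\leq d(a,b),\qquad a,b\in M.
\end{equation}
We write $\G_p^n$ for $\{0,1,\dots,n^2\}^n$ with the metric of $\ell_p^n$. We write $\Q^n$ for $\{-1,1\}^n$ with the Hamming metric, which counts the coordinates where two points differ, and with the uniform probability.

The Euclidean norm is $|\cdot|$, the letter $g$ denotes a standard Gaussian vector, and $(r_j)$ are independent random signs. For an operator $u:\ell_2^n\to X$ put
$$\ell(u)=\left(\E\|ug\|^2\right)^{1/2},\qquad a_k(u)=\min\{\|u(I-P)\|:\rank P<k\},$$
where $P$ is an orthogonal projection, as are all projections in this paper. The $a_k(u)$ are the approximation numbers of $u$. We have $\|u\|\leq\ell(u)$ and $\ell(uA)\leq \ell(u)\|A\|$. Choosing vectors one at a time, we find for each $k\leq n$ an orthonormal system $\varphi_1,\dots,\varphi_k$ with
\begin{equation}\label{greedy}
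\|u\varphi_i\|\geq a_k(u),\qquad i\leq k.
\end{equation}
The space $X$ is \textit{$K$-convex} if there is $K$ such that, for every $n$ and every $\phi:\R^n\to X$ that is square integrable for the Gaussian measure,
\begin{equation}\label{kconvex}
\ell\big(e_j\mapsto \E[g_j\phi(g)]\big)\leq K\left(\E\|\phi(g)\|^2\right)^{1/2}.
\end{equation}
By a theorem of Pisier, this happens precisely when $X$ does not contain the spaces $\ell_1^n$ uniformly. The dual then satisfies (\ref{kconvex}) too, and consequently
\begin{equation}\label{duality}
\ell(u)\leq K\sup\{\langle u,v\rangle:\; v:\ell_2^n\to X^*,\ \ell(v)\leq 1\},
\end{equation}
where $\langle u,v\rangle=\sum_j\langle ue_j,ve_j\rangle$ may be computed in any orthonormal basis.

The classes we study were introduced by Milman and Pisier \cite{MP} and by Pisier \cite{Pi1}.
\begin{definition}\label{weak}
A space $X$ has weak cotype 2 if there is $C$ such that $\sqrt k\,a_k(u)\leq C\ell(u)$ for all $k,n$ and all $u:\ell_2^n\to X$. It has weak type 2 if it is $K$-convex and $X^*$ has weak cotype 2. It is a weak Hilbert space if it has both properties.
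\end{definition}
The equivalence with the other usual definitions is in \cite[Chapters 10--12]{Pi2}. For instance, weak cotype 2 means that the finite dimensional subspaces have uniformly bounded volume ratio. It also means that they have uniformly Euclidean subspaces of proportional dimension. We use the following standard facts, for which we refer to \cite{Pi2,DJT,To}.
\begin{enumerate}
\item[(a)] Weak cotype 2 implies cotype $q$ for every $q>2$. Weak type 2 implies type $p$ for every $p<2$, and cotype $q$ for some $q<\infty$.
\item[(b)] Rademacher averages are dominated by Gaussian averages in any space, and the two are equivalent under finite cotype. For both of them, the first and second moments are equivalent.
\item[(c)] The dual and the quotients of a weak Hilbert space are weak Hilbert, with uniformly bounded constants. By (a) and the theorems of Kwapie\'n and Tomczak-Jaegermann, its $k$-dimensional subspaces are $Ck^{1/4}$-isomorphic to $\ell_2^k$.
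\end{enumerate}
Here and below $C$ and $c$ are positive constants that may change from line to line. They depend only on the constants in Definition \ref{weak} and on the exponents $\eps,\alpha$ present in the statement.

Two more tools will be used. Let $y_i$ be random vectors in $X$ and $\phi_i$ random $\lambda$-Lipschitz functions on $\R$ vanishing at $0$, such that the pairs $(y_i,\phi_i)$ are independent and finitely valued. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give
\begin{equation}\label{contraction}
\E\sup_{\xi\in B_{X^*}}\sum_i\phi_i(\xi(y_i))\leq \sup_{\xi\in B_{X^*}}\sum_i\E\,\phi_i(\xi(y_i))+4\lambda\,\E\Big\|\sum_i r_iy_i\Big\|.
\end{equation}
The other is the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}, as extended in \cite{Ve} and \cite[Theorem 2]{SS}. For a nonzero operator $L$ from $\ell_2^n$ into a Hilbert space there is $I\subseteq\{1,\dots,n\}$ such that
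\begin{equation}\label{invert}
|I|\geq\left\lfloor \frac{\|L\|_{HS}^2}{4\|L\|^2}\right\rfloor\quad\text{and}\quad |La|^2\geq \frac{\|L\|_{HS}^2}{4n}\,|a|^2\quad\text{for all } a\in\R^I.
\end{equation}

It remains to describe what was known. Ribe's theorem \cite{Ri} shows that the local isomorphic properties of a space are determined by its metric. The Ribe program, formulated by Bourgain \cite{Bo1} and surveyed in \cite{Na}, asks for explicit metric descriptions of them. Such descriptions exist for superreflexivity \cite{Bo1}, for type \cite{En,BMW,MN1,IVV}, for cotype \cite{MN2} and for stable type \cite{Es}. To our knowledge none was available for the properties in Definition \ref{weak}. The theorems of Ivanisvili, van Handel and Volberg \cite{IVV} and of Mendel and Naor \cite{MN2} bound the distortion of cubes and of large grids from below by a multiple of $\sqrt n$, divided by the type 2 or cotype 2 constant on $n$ vectors. These constants may be unbounded in a weak Hilbert space.

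The closest results on weak cotype 2 refer to linear subspaces. Junge \cite{Ju} characterized it by the inequality $\sum\|y_j\|\leq C\sqrt n\max_\pm\|\sum\pm y_j\|$ for vectors in an $n$-dimensional subspace. Inequality (\ref{orlicz}) below is contained in his work, and Lemma \ref{linear} is a variant of his converse. Rudelson and Vershynin \cite{RV} characterized it through embeddings of L\'evy families into finite dimensional subspaces. A linear criterion can be turned into a metric one by Bourgain's discretization theorem \cite{Bo2}, but with grids whose side is doubly exponential in the dimension. The polynomial discretization of \cite{GNS} does not help here, because it passes from $X$ to spaces of $X$-valued functions, and $L_2(X)$ is weak Hilbert only when $X$ is isomorphic to a Hilbert space \cite{Pi2}.

\section{The characterization}
The key point is that weak cotype 2 gives the full cotype 2 estimate for the average norm of $n$ vectors, as soon as the operator they define has norm at most $n^{-\eps}$ times its $\ell$-norm.
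\begin{lemma}\label{flatcotype}
Let $X$ have weak cotype 2 and let $\eps>0$. Every $u:\ell_2^n\to X$ satisfies
$$\sum_{j=1}^n\|ue_j\|\leq C\sqrt n\,\big(\ell(u)+n^{\eps}\|u\|\big).$$
\end{lemma}
\begin{proof}
Take first $y_1,\dots,y_m\in X$ and functionals $\xi_j\in B_{X^*}$ with $\xi_j(y_j)=\|y_j\|$. Let $we_j=y_j$ and $\beta^2=\sum_{i\neq j}\xi_j(y_i)^2$. We claim that
\begin{equation}\label{offdiagonal}
\sum_{j=1}^m\|y_j\|\leq C\sqrt m\,\ell(w)+2m\beta.
\end{equation}
We may suppose $\|y_1\|\geq\dots\geq\|y_m\|$. Given $k\leq m$, there is a projection $P$ of rank at most $k/2$ with $\|w(I-P)\|\leq C\ell(w)/\sqrt k$. Looking at the trace of $P$, we find $j\leq k$ with $\langle Pe_j,e_j\rangle\leq 1/2$. The vector $z=(I-P)e_j$ has $|z|\leq 1$ and $z_j\geq 1/2$, whence
$$\tfrac12\|y_k\|-\beta\leq \tfrac12\|y_j\|-\beta\leq \xi_j(wz)\leq C\ell(w)/\sqrt k.$$
Summing over $k$ gives (\ref{offdiagonal}).

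Let now $Z$ be a symmetric, finitely valued random vector in $X$, with independent copies $Z_1,Z_2,\dots$, and put
$$\sigma(Z)=\sup_{\xi\in B_{X^*}}\left(\E\,\xi(Z)^2\right)^{1/2},\qquad Z^{(m)}=\frac{Z_1+\dots+Z_m}{\sqrt m}.$$
Apply (\ref{offdiagonal}) to $y_j=Z_j$, with $\xi_j$ chosen as a function of $Z_j$. Independence gives $\E\beta\leq m\sigma(Z)$, while (a), (b) and symmetry give $\E\,\ell(w)\leq C\sqrt m\,\E\|Z^{(m)}\|$. So there is $C_0\geq1$, independent of $m$ and $Z$, with
$$\E\|Z\|\leq C_0\,\E\|Z^{(m)}\|+2m\,\sigma(Z).$$
This inequality can be iterated, because $\sigma(Z^{(m)})=\sigma(Z)$ and $(Z^{(m')})^{(m)}$ is distributed as $Z^{(mm')}$. Take $m=\lceil n^\eps\rceil$ and iterate $A=\lceil 2/\eps\rceil$ times. With $M=m^A\geq n^2$ we get
\begin{equation}\label{iterated}
\E\|Z\|\leq C_0^A\big(\E\|Z^{(M)}\|+2Am\,\sigma(Z)\big).
\end{equation}

Finally let $Z=\pm ue_J$, where the sign and the index $J\leq n$ are uniform and independent. Then $\E\|Z\|=\frac1n\sum_j\|ue_j\|$ and $\sigma(Z)=\|u\|/\sqrt n$. Let $N_j$ count the occurrences of the index $j$ among $M$ copies of $J$. Since the variances of the $N_j$ add up to at most $M$,
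$$\E\max_j N_j\leq M/n+\sqrt M\leq 2M/n.$$
Replacing the signs by Gaussian variables, we obtain
$$\E\|Z^{(M)}\|\leq \frac{C}{\sqrt M}\,\E\Big\|\sum_{j=1}^n\sqrt{N_j}\,g_j\,ue_j\Big\|\leq \frac{C\ell(u)}{\sqrt M}\,\E\max_j\sqrt{N_j}\leq \frac{C\ell(u)}{\sqrt n}.$$
The lemma now follows from (\ref{iterated}).
\end{proof}

The dual statement says that, under weak type 2, the type 2 inequality for $n$ vectors of the unit ball can fail only because of very few directions.
\begin{lemma}\label{flattype}
Let $X$ have weak type 2, let $0<\eps,\alpha\leq 1$, and let $u:\ell_2^n\to X$ satisfy $\|ue_j\|\leq 1$ for all $j$. Then
\begin{enumerate}
\item[$(i)$] $\ell(uQ)\leq C(\sqrt n+n^\eps\|uQ\|)$ for every projection $Q$.
\item[$(ii)$] There is a projection $P$ such that $\rank P\leq n^\alpha$ and $\ell(u(I-P))\leq C\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, let $v:\ell_2^n\to X^*$ have $\ell(v)\leq 1$. As $X^*$ has weak cotype 2, there is a projection $R$ of rank at most $n^\eps$ with $\|v(I-R)\|\leq Cn^{-\eps/2}$. The operator $v_1=v(I-R)Q$ obeys the same bound, and $\ell(v_1)\leq 1$. Lemma \ref{flatcotype}, with exponent $\eps/2$, gives $\sum_j\|v_1e_j\|\leq C\sqrt n$. Therefore
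$$\langle uQ,v\rangle=\langle u,v_1\rangle+\langle uQ,vR\rangle\leq C\sqrt n+n^\eps\|uQ\|,$$
where the last pairing is estimated in a basis that diagonalizes $R$. We conclude by (\ref{duality}).

For $(ii)$, let $X$ have cotype $q<\infty$, and put $k=\lceil n^\alpha\rceil$ and $\eps=\alpha/(2q)$. By (\ref{greedy}), (a) and (b),
$$k^{1/q}a_k(u)\leq C\ell(u)\leq Cn^{1/2+\eps}.$$
Thus $n^\eps a_k(u)\leq C\sqrt n$. Apply $(i)$ to $Q=I-P$, where $P$ attains $a_k(u)$.
\end{proof}

We want to apply Lemma \ref{flattype} to the derivative of a nonlinear map. Under type 2 one integrates the derivative along a random path on which position and velocity keep their joint law. This is the idea of the Maurey--Pisier proof of the Gaussian Poincar\'e inequality (see \cite[Section 1.1]{IVV}) and of \cite{MN1}. In our situation there are a few bad directions, and they change from point to point. We let the path bounce off them like a billiard ball. Reflections preserve the law of the velocity, and their rank is too small to turn the path around.
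\begin{proposition}\label{gridone}
If $X$ has weak type 2, then $c_X(\G_1^n)\geq c\sqrt n$ for all $n$.
\end{proposition}
\begin{proof}
Put $m=n^2$ and let $f:\G_1^n\to X$ satisfy (\ref{distortion}). Extend $f$ to $[0,m]^n$ so that on each unit cell it is affine in each variable. The partial derivatives of the extension are averages of increments of $f$ along edges, so it is still 1-Lipschitz for $\|\cdot\|_1$. Rounding to the grid shows that
$$\|f(a)-f(b)\|\geq D^{-1}\|a-b\|_1-2n,\qquad a,b\in[0,m]^n.$$
Let $\psi(t)=\dist(t,2\mathbb Z)$, acting on vectors coordinatewise. On the torus $\mathbb T^n=(\R/2\mathbb Z)^n$, let $h$ be the convolution of $x\mapsto m^{-1}f(m\psi(x))$ with a sufficiently narrow smooth probability density. Then $h$ is smooth, $\|\partial_jh\|\leq 1$ for all $j$, and
\begin{equation}\label{lower}
\|h(x)-h(y)\|\geq D^{-1}\|\psi(x)-\psi(y)\|_1-3.
\end{equation}
We regard $\nabla h(x)$ as an operator from $\ell_2^n$ to $X$. Since $X$ has type $8/5$,
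\begin{equation}\label{crude}
\ell(\nabla h(x))\leq Cn^{5/8},\qquad x\in\mathbb T^n.
\end{equation}
Let $\mu$ be the product of the uniform probability on $\mathbb T^n$ and the standard Gaussian measure on $\R^n$. It is preserved by the maps $(x,v)\mapsto(x+tv,v)$. Set
$$s=n^{-1/8},\qquad H(x)=\E\,h(x+sg).$$
The rest of the argument has three steps.

\medskip
\noindent\textbf{Step I.} \textit{If $(x,v)$ has law $\mu$, then $\E\|H(x)-h(x)\|\leq C\sqrt n$, and for every $\delta\in\R$}
\begin{equation}\label{taylor}
\E\|H(x+\delta v)-H(x)-\delta\,\nabla H(x)v\|\leq C\delta^2n^{3/4}.
\end{equation}

By the invariance of $\mu$ and (\ref{crude}),
$$\E\|H(x)-h(x)\|\leq \int_0^s\E\|\nabla h(x+tv)v\|\,dt\leq Csn^{5/8}=C\sqrt n.$$
Let $B_x$ be the second derivative of $H$ at $x$, a symmetric bilinear map. Gaussian integration by parts gives
\begin{align*}
B_x(w,w')&=\frac1s\sum_{i=1}^n w_i'\,\E_g[g_i\,\nabla h(x+sg)w],\\
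\Delta H(x)&=\frac1s\,\E_g[\nabla h(x+sg)g].
\end{align*}
If $w,w'$ are independent standard Gaussian vectors, the first formula, (\ref{kconvex}) and (\ref{crude}) yield $\E\|B_x(w,w')\|\leq Cn^{3/4}$ for each $x$. The second formula and the invariance of $\mu$ yield $\E\|\Delta H(x)\|\leq Cn^{3/4}$ for uniform $x$. Let $v'$ be an independent copy of $v$. Then
$$B_x(v,v)-\Delta H(x)=\E_{v'}B_x(v+v',v-v'),$$
and $(v+v')/\sqrt2$, $(v-v')/\sqrt2$ are independent standard Gaussian vectors. Hence $\E\|B_x(v,v)\|\leq Cn^{3/4}$. The vector in (\ref{taylor}) equals $\int_0^\delta(\delta-t)B_{x+tv}(v,v)\,dt$, so (\ref{taylor}) follows from the invariance of $\mu$ once more.

\medskip
\noindent\textbf{Step II.} \textit{There are random elements $x_0,v_0,e$ such that $(x_0,v_0)$ has law $\mu$, the point $y=x_0+v_0+e$ is uniform in $\mathbb T^n$, and}
$$\E|e|\leq 4n^{3/8},\qquad \E\|H(y)-H(x_0)\|\leq C\sqrt n.$$

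Since $\|\partial_jH\|\leq1$, Lemma \ref{flattype} provides projections $P_x$ with
\begin{equation}\label{mirror}
\rank P_x\leq n^{1/4},\qquad \ell\big(\nabla H(x)(I-P_x)\big)\leq C\sqrt n.
\end{equation}
As $\nabla H$ is uniformly continuous, we may take $P_x$ constant on each cell of a finite Borel partition of $\mathbb T^n$. Put $M=\lceil n^{1/4}\rceil$ and $\delta=1/(2M)$. Starting from a pair $(x_0,v_0)$ with law $\mu$, define for $0\leq i<M$
$$z_i=x_i+\delta v_i,\qquad v_{i+1}=(I-2P_{z_i})v_i,\qquad x_{i+1}=z_i+\delta v_{i+1}.$$
Each $I-2P_z$ is orthogonal, so each of the three operations preserves $\mu$. Thus all the pairs $(x_i,v_i)$, $(z_i,v_i)$ and $(z_i,v_{i+1})$ have law $\mu$. Now
$$H(x_{i+1})-H(x_i)=H(z_i+\delta v_{i+1})-H(z_i-\delta v_i)$$
and $v_i+v_{i+1}=2(I-P_{z_i})v_i$. Using (\ref{taylor}) twice and then (\ref{mirror}),
\begin{align*}
\E\|H(x_{i+1})-H(x_i)\|&\leq 2\delta\,\E\|\nabla H(z_i)(I-P_{z_i})v_i\|+C\delta^2n^{3/4}\\
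&\leq C\sqrt n/M.
\end{align*}
So $y=x_M$ is uniform and satisfies the second estimate. Moreover $y=x_0+v_0+e$, where
$$e=\delta\sum_{i<M}\big((v_i-v_0)+(v_{i+1}-v_0)\big).$$
Since $\E|v_{i+1}-v_i|=2\,\E|P_{z_i}v_i|\leq 2n^{1/8}$, we get $\E|e|\leq 2Mn^{1/8}\leq 4n^{3/8}$.

\medskip
\noindent\textbf{Step III.} \textit{$D\geq c\sqrt n$.}

\smallskip
The previous steps give $\E\|h(y)-h(x_0)\|\leq C\sqrt n$. On the other hand, $\E\|\psi(x_0+v_0)-\psi(x_0)\|_1=\kappa n$ for an absolute constant $\kappa>0$, and $\E\|e\|_1\leq 4n^{7/8}$. Since $\psi$ is 1-Lipschitz, (\ref{lower}) gives
$$D^{-1}(\kappa n-4n^{7/8})\leq C\sqrt n+3.$$
This proves the claim for large $n$, and for the remaining $n$ it is enough that $D\geq1$.
\end{proof}

The $\ell_\infty$-grids are easier, because the relevant linear inequality holds without removing any direction. Similar smoothing arguments appear in \cite{Be,MN2,GNS}.
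\begin{proposition}\label{gridinfty}
If $X$ has weak cotype 2, then $c_X(\G_\infty^n)\geq c\sqrt n$ for all $n$.
\end{proposition}
\begin{proof}
We first deduce from Lemma \ref{flatcotype} the known inequality \cite{Ju}
\begin{equation}\label{orlicz}
\sum_{j=1}^n\|y_j\|\leq C\sqrt n\max_{\theta\in\{-1,1\}^n}\Big\|\sum_{j=1}^n\theta_jy_j\Big\|.
\end{equation}
Suppose that the maximum is 1. As $X$ has cotype 3, Maurey's theorem \cite[Chapter 11]{DJT} says that the map $e_j\mapsto y_j$ on $\ell_\infty^n$ has 4-summing norm at most $C$. Pietsch's theorem then gives a probability vector $(p_j)$ with $\|\sum a_jy_j\|\leq C(\sum p_ja_j^4)^{1/4}$. The set $S=\{j:p_j\leq 2/n\}$ has at least $n/2$ elements. The operator $u:\ell_2^S\to X$ with $ue_j=y_j$ satisfies $\|u\|\leq Cn^{-1/4}$ and, by (b), $\ell(u)\leq C$. Hence $\sum_{j\in S}\|y_j\|\leq C\sqrt n$ by Lemma \ref{flatcotype}. We repeat the argument on the complement of $S$ and sum a geometric series to reach (\ref{orlicz}).

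Put $m=n^2$ and let $f:\G_\infty^n\to X$ satisfy (\ref{distortion}). For $x\in\R^n$ let $h(x)=f(a)$, where $a_j$ is the element of $\{0,\dots,m\}$ nearest to $\lfloor x_j\rfloor$. Then $\|h(x)-h(y)\|\leq\|x-y\|_\infty+1$. The function $H(x)=\E\,h(x+\sqrt n\,g)$ is smooth, it satisfies $\|H(x)-h(x)\|\leq n+1$, and
$$\nabla H(x)\theta=n^{-1/2}\,\E[\langle g,\theta\rangle\, h(x+\sqrt n\,g)].$$
Let $\theta\in\{-1,1\}^n$. For $0\leq t\leq 1$ this formula gives
$$\|\nabla H(x+t\theta)\theta-\nabla H(x)\theta\|\leq 2n^{-1/2}\,\E|\langle g,\theta\rangle|\leq 2.$$
The mean of $\nabla H(x+t\theta)\theta$ over $t\in[0,1]$ is $H(x+\theta)-H(x)$, which has norm at most 2. Therefore $\|\nabla H(x)\theta\|\leq 4$, and (\ref{orlicz}) shows that $\sum_j\|\partial_jH(x)\|\leq C\sqrt n$ for every $x$.

Integrating over $[0,m]^n$, we find an index $j$ and a point $x$ of this box with $x_j=0$ such that $\|H(x+me_j)-H(x)\|\leq Cm/\sqrt n$. It follows that
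$$D^{-1}m\leq\|h(x+me_j)-h(x)\|\leq Cm/\sqrt n+2(n+1),$$
and so $D\geq c\sqrt n$.
\end{proof}

For the Hamming cube we use both halves of Definition \ref{weak}. Together they allow us to remove the bad directions at all points with a single subspace. This is in the spirit of Johnson's theorem that weak Hilbert spaces are asymptotically Hilbertian \cite[Chapter 14]{Pi2}, but we need the dimension of the subspace to be much smaller than $n$.
\begin{proposition}\label{cube}
Let $X$ be a weak Hilbert space and let $0<\alpha\leq1$. For every 1-Lipschitz $f:\Q^n\to X$ there is a subspace $F\subseteq X$ with $\dim F\leq n^\alpha$ and
\begin{equation}\label{nearF}
\E\dist(f-\E f,F)\leq C\sqrt n.
\end{equation}
Consequently, there is a set $A\subseteq\Q^n$ with $|A|\geq 2^{n-1}(5\sqrt n)^{-n^\alpha}$ such that $\diam f(A)\leq C\sqrt n$.
\end{proposition}
\begin{proof}
Let $d_j(x)=\frac12(f(x)-f(x^{(j)}))$, where $x^{(j)}$ is $x$ with its $j$-th sign changed. Thus $\|d_j(x)\|\leq 1$.

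\medskip
\noindent\textbf{Step I.} \textit{There is $F$ with $\dim F\leq n^\alpha$ such that every $\xi\in B_{X^*}$ vanishing on $F$ satisfies}
\begin{equation}\label{weaksmall}
\sum_{j=1}^n\E\,\xi(d_j)^2\leq Cn^{1-\alpha/2}.
\end{equation}

Give $\Omega=\Q^n\times\{1,\dots,n\}$ the uniform probability and let $Z(x,j)=d_j(x)$. Define $w:L_2(\Omega)\to X$ by $w\varphi=\E[\varphi Z]$, so that $w^*\xi=\xi(Z)$. For $k=\lceil n^\alpha\rceil$ take $\varphi_1,\dots,\varphi_k$ as in (\ref{greedy}), and let $\xi_i\in B_{X^*}$ norm $w\varphi_i$. By (c), the span of the $\xi_i$ is $Ck^{1/4}$-isomorphic to a Euclidean space. Hence
$$k\,a_k(w)\leq \E\Big\langle Z,\sum_{i=1}^k\varphi_i\xi_i\Big\rangle\leq\Big(\E\Big\|\sum_{i=1}^k\varphi_i\xi_i\Big\|^2\Big)^{1/2}\leq Ck^{3/4}.$$
Let $P$ attain $a_k(w)$ and let $F$ be the range of $wP$. If $\xi\in B_{X^*}$ vanishes on $F$, then $w^*\xi=(I-P)w^*\xi$ has norm at most $a_k(w)\leq Cn^{-\alpha/4}$. This is (\ref{weaksmall}).

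\medskip
\noindent\textbf{Step II.} \textit{In the quotient $Y=X/F$, the random vector $S=\sum_jr_jd_j(x)$ satisfies $\E\|S\|\leq C\sqrt n$.}

\smallskip
By (c), Lemmas \ref{flatcotype} and \ref{flattype} hold in $Y$ with constants that do not depend on $F$. Put $M=n^6$. Let $(x^l,r^l)$, $l\leq M$, be independent copies of $(x,r)$, and let $S_l$ be the corresponding copies of $S$. Consider the random operators
$$u:\ell_2^{Mn}\to Y,\quad ue_{l,j}=d_j(x^l),\qquad\qquad v:\ell_2^M\to Y,\quad ve_l=S_l.$$
We have $\|v\|^2=\sup_{\xi\in B_{Y^*}}\sum_l\xi(S_l)^2$ and $\|S_l\|\leq n$. Apply (\ref{contraction}) to the function $\min(t^2,n^2)$, which is $2n$-Lipschitz. With (\ref{weaksmall}) and type $3/2$ we obtain
$$\E\|v\|^2\leq CMn^{1-\alpha/2}+Cn^2M^{2/3}\leq CMn^{1-\alpha/2}.$$
For each $\xi$, the average of $|v^*\xi|^2$ over the signs $r^l$ is $|u^*\xi|^2$. So $\E\|u\|^2$ obeys the same bound.

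A Rademacher sum of the $S_l$ is distributed as a Rademacher sum of all the $d_j(x^l)$. By (b), this gives $\E\,\ell(v)\leq C\,\E\,\ell(u)$. We now apply Lemma \ref{flatcotype} to $v$, and Lemma \ref{flattype}$(i)$ to $u$ with $Q=I$:
\begin{align*}
M\,\E\|S\|&\leq C\sqrt M\,\E\big(\ell(u)+M^\eps\|v\|\big)\\
&\leq C\sqrt M\,\big(\sqrt{Mn}+(Mn)^\eps\,\E(\|u\|+\|v\|)\big)\\
&\leq CM\sqrt n\,\big(1+n^{7\eps-\alpha/4}\big).
\end{align*}
The choice $\eps=\alpha/28$ finishes this step.

\medskip
\noindent\textbf{Step III.} \textit{The proposition holds.}

\smallskip
By \cite[Theorem 1.5 and Proposition 4.2]{IVV}, functions on $\Q^n$ with values in a space of cotype 3 satisfy $\E\|f-\E f\|\leq C\,\E\|\sum_jr_jd_j\|$, where $C$ depends only on the cotype constant. Applying this in $Y$ and using Step II gives (\ref{nearF}).

By Markov's inequality, for at least half of the points $x$ the vector $f(x)-\E f$ is within $2C\sqrt n$ of a nearest point $b(x)\in F$. Here $\|b(x)\|\leq 2\|f(x)-\E f\|\leq 2n$. The ball of radius $2n$ in $F$ is covered by at most $(5\sqrt n)^{\dim F}$ balls of radius $\sqrt n$. We let $A$ consist of those $x$ as above for which $b(x)$ lies in the most popular of these balls.
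\end{proof}

The converse implications only require linear embeddings. The next proof combines the method of Bourgain and Szarek \cite{BS} for finding biorthogonal systems with the random selection of Talagrand \cite{Ta}.
\begin{lemma}\label{linear}
Let $X$ be a space and let $\gamma>0$.
\begin{enumerate}
\item[$(i)$] If for each $k$ all linear embeddings of $\ell_\infty^k$ into $X$ have distortion at least $\gamma\sqrt k$, then $X$ has weak cotype 2.
\item[$(ii)$] If for each $k$ all linear embeddings of $\ell_1^k$ into $X$ have distortion at least $\gamma\sqrt k$, then $X$ has weak type 2.
\end{enumerate}
\end{lemma}
\begin{proof}
All constants in this proof are absolute. For $(i)$, let $u_0:\ell_2^N\to X$ have $\ell(u_0)=1$, and let $k$ be an index at which $W=\max_j\sqrt j\,a_j(u_0)$ is attained. We have to bound $W$, so we may assume that it exceeds any given absolute constant. Note that $k\geq W^2$, because $a_k(u_0)\leq1$. Put $n=\lceil k/2\rceil$, let $P$ attain $a_n(u_0)$, and set $u=W^{-1}\sqrt k\,u_0(I-P)$. Since $a_n(u_0)\leq W/\sqrt n$ and $a_n(u_0(I-P))\geq a_{2n-1}(u_0)\geq a_k(u_0)$, we have
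$$\|u\|\leq\sqrt2,\qquad a_n(u)\geq 1,\qquad \ell(u)\leq \sqrt{2n}/W.$$

The middle inequality lets us choose $\xi_1,\dots,\xi_n\in B_{X^*}$ in turn so that each $w_i=u^*\xi_i$ is at distance at least 1 from the span of its predecessors. Let $Te_i=w_i$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $T^*T$. Their product is at least 1 and their sum is at most $2n$, so $\sum_i(\lambda_i-\log\lambda_i)\leq 2n$. The terms are positive, so at least half of them are at most 4. The corresponding $\lambda_i$ lie in $[e^{-4},8]$. Let $\Pi$ be the spectral projection of $TT^*$ for this interval. Then $L=\Pi T$ has $\|L\|^2\leq 8$ and $\|L\|_{HS}^2\geq e^{-4}n/2$. By (\ref{invert}) there is a set $I$ with $|I|\geq cn$ and $|Ta|\geq|La|\geq c|a|$ for $a\in\R^I$.

Let $(z_i)_{i\in I}$ be biorthogonal to $(w_i)_{i\in I}$ within their span, so that $|\sum a_iz_i|\leq C|a|$. The vectors $y_i=uz_i$ satisfy $\xi_i(y_j)=\delta_{ij}$, and hence $\|\sum a_iy_i\|\geq\max|a_i|$. They also satisfy
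$$\sup_{\xi\in B_{X^*}}\sum_{i\in I}|\xi(y_i)|\leq C\sqrt n,\qquad \E\Big\|\sum_{i\in I}r_iy_i\Big\|\leq C\sqrt n/W.$$
Form a random set $S$ by keeping each $i\in I$ independently with probability $1/W$. By (\ref{contraction}) with $\phi_i(t)=1_{\{i\in S\}}|t|$,
$$\E\sup_{\xi\in B_{X^*}}\sum_{i\in S}|\xi(y_i)|\leq C\sqrt n/W.$$
The mean of $|S|$ is $|I|/W\geq cW$, which is large. By the inequalities of Chebyshev and Markov, there is a set $S$ with $|S|\geq cn/W$ for which the last supremum is at most $2C\sqrt n/W$. This supremum bounds the distortion of the embedding $e_i\mapsto y_i$ of $\ell_\infty^S$. Therefore
$$\gamma\sqrt{|S|}\leq C\sqrt n/W\leq C\sqrt{|S|/W},$$
and $W\leq C/\gamma^2$.

For $(ii)$, the space $X$ is $K$-convex by Pisier's theorem, so it is enough to check that $X^*$ satisfies the hypothesis of $(i)$. Let $T:\ell_\infty^k\to X^*$ satisfy $\|a\|_\infty\leq\|Ta\|\leq D\|a\|_\infty$. Then $T=U^*$ for an operator $U:X\to\ell_1^k$ with $\|U\|\leq D$, and the closure of $U(B_X)$ contains the unit ball of $\ell_1^k$. Choose $x_j\in 2B_X$ with $Ux_j=e_j$. We get $D^{-1}\|a\|_1\leq\|\sum a_jx_j\|\leq 2\|a\|_1$, whence $D\geq\gamma\sqrt k/2$.
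\end{proof}

Everything is now in place for the characterization.
\begin{theorem}\label{main}
Let $X$ be a Banach space.
\begin{enumerate}
\item[$(i)$] $X$ has weak type 2 if and only if $\inf_n n^{-1/2}c_X(\G_1^n)>0$.
\item[$(ii)$] $X$ has weak cotype 2 if and only if $\inf_n n^{-1/2}c_X(\G_\infty^n)>0$.
\item[$(iii)$] $X$ is a weak Hilbert space if and only if
$$\inf_n n^{-1/2}c_X(\Q^n)>0\quad\text{and}\quad \inf_n n^{-1/2}c_X(\G_\infty^n)>0.$$
\end{enumerate}
\end{theorem}
\begin{proof}
A linear embedding of $\ell_p^n$ restricts to an embedding of $\G_p^n$ with no larger distortion. For $p=1$ the same is true of $\Q^n$. Hence all the metric conditions are sufficient, by Lemma \ref{linear}. The conditions on the grids are necessary by Propositions \ref{gridone} and \ref{gridinfty}.

Finally, let $X$ be weak Hilbert and let $f:\Q^n\to X$ satisfy (\ref{distortion}). Take the set $A$ of Proposition \ref{cube} with $\alpha=1/2$. A ball of radius $n/4$ in $\Q^n$ has at most $2^ne^{-n/8}$ points, which is less than $|A|$ when $n$ is large. So $A$ contains two points at distance greater than $n/4$, and $n/(4D)\leq C\sqrt n$.
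\end{proof}

The geometric descriptions of weak cotype 2 recalled after Definition \ref{weak} give at once a metric criterion for bounded volume ratio.
\begin{corollary}
The finite dimensional subspaces of $X$ have uniformly bounded volume ratio if and only if $\inf_n n^{-1/2}c_X(\G_\infty^n)>0$.
\end{corollary}
We also obtain the order of the distortion of all the intermediate grids.
\begin{corollary}
$X$ is a weak Hilbert space if and only if there is $c>0$ such that, for all $n$ and all $1\leq p\leq\infty$,
$$c\,n^{|1/p-1/2|}\leq c_X(\G_p^n)\leq n^{|1/p-1/2|}.$$
\end{corollary}
\begin{proof}
The upper bound holds in every space by Dvoretzky's theorem. Comparing norms gives $c_X(\G_1^n)\leq n^{1-1/p}c_X(\G_p^n)$ and $c_X(\G_\infty^n)\leq n^{1/p}c_X(\G_p^n)$. So the lower bound for all $p$ is equivalent to the lower bounds for $p=1$ and $p=\infty$, and Theorem \ref{main} applies.
\end{proof}

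\begin{remark}
The dual of the 2-convexified Tsirelson space is weak Hilbert and fails type 2 \cite[Chapter 13]{Pi2}. By Theorem \ref{main}, Enflo's bound $c_X(\Q^n)\geq c\sqrt n$ therefore does not imply type 2. It always implies weak type 2, by Lemma \ref{linear}. We do not know whether weak type 2 alone implies it, that is, whether the cubes may replace the grids in part $(i)$ of the theorem as they do in part $(iii)$.
\end{remark}

\end{document}
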